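\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\uFF}{\underline{\mathbb F}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Alg}{\mathrm{Alg}}
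\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\uAlg}{\underline{\mathrm{Alg}}}
\newcommand{\uFun}{\underline{\mathrm{Fun}}}
\newcommand{\uMon}{\underline{\mathrm{Mon}}}
\newcommand{\cells}[1]{\langle #1\rangle}

\begin{document}
\title{Equivariant Eckmann-Hilton arguments via joins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Stewart's equivariant Eckmann-Hilton theorem: if two almost-unital $G$-operads with one color are $k$- and $\ell$-connected at a weak indexing system, then their Boardman-Vogt tensor product is $(k+\ell+2)$-connected there.
The bound comes from a single inclusion of $\infty$-categories, whose comma categories turn out to be joins of structure spaces of the two operads.
The argument runs one arity at a time and over any atomic orbital base.
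We also determine exactly how far the one-color hypothesis can be relaxed.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Suppose that a set carries two interchanging multiplications $*$ and $\cdot$ with a common unit $1$.
The \emph{Eckmann-Hilton argument} puts two elements into the matrix
$\left(\begin{smallmatrix}a&1\\1&b\end{smallmatrix}\right)$
and multiplies it out in two ways:
\[
  a*b=(a\cdot 1)*(1\cdot b)=(a*1)\cdot(1*b)=a\cdot b .
\]
It works because $a$ and $b$ share neither a row nor a column, so that every inner product involves a unit.
Schlank and Yanovski \cite{SY} found the form this result takes for $\infty$-operads, and Stewart \cite{Stewart} extended their theorem to operads with an action of a finite group $G$.
This article proves both theorems by placing variables in a matrix.

A $G$-operad $\cO$ has a \emph{structure space} $\cO(S)$ for each subgroup $H\subset G$ and finite $H$-set $S$.
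Given a weak indexing system $I$, one calls $\cO$ \emph{$k$-connected at $I$} if $\cO(S)$ is $k$-connected for all $I$-admissible $S$.
One calls it \emph{$k$-connected} if this holds for its \emph{arity support} $A\cO$, which consists of those $S$ with $\cO(S)\neq\emptyset$.
Here $-2\le k\le\infty$; every space is $(-2)$-connected, and $(-1)$-connected means nonempty.
The remaining terms are recalled in Section~\ref{sec:prelim}.

\begin{maintheorem}[{\cite[Thms.~B and C]{Stewart}}]\label{thm:main}
Let $\cO$ and $\cP$ be almost-unital $G$-operads with one color, and let $I$ be an almost-unital weak indexing system.
If $\cO$ is $k$-connected at $I$ and $\cP$ is $\ell$-connected at $I$, then $\cO\otimes\cP$ is $(k+\ell+2)$-connected at $I$.

In particular, if $A\cO=A\cP$ and the two operads are $k$- and $\ell$-connected, then $\cO\otimes\cP$ is $(k+\ell+2)$-connected.
\end{maintheorem}

The one-color hypothesis says that the spaces of unary operations are contractible.
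It is assumed in \cite{SY} but is not written in the statements of \cite{Stewart}, which fail without some such condition (Example~\ref{ex:unary}).
Proposition~\ref{prop:colors} extends Theorem~\ref{thm:main} to every pair of almost-unital operads for which its conclusion is true.

We deduce Theorem~\ref{thm:main} from a statement about a single arity.

\begin{maintheorem}\label{thm:arity}
Let $\cO$ and $\cP$ be reduced $G$-operads and let $S$ be a finite $H$-set.
Suppose that $\cO(T)$ is $k$-connected and $\cP(T)$ is $\ell$-connected whenever $K\subset H$ is a subgroup and $T\subset S$ is a $K$-subset.
Then $(\cO\otimes\cP)(S)$ is $(k+\ell+2)$-connected.
\end{maintheorem}

The proofs in \cite{SY,Stewart} go through the homotopy theory of algebras.
They bound the connectivity of the Wirthm\"uller map from a coproduct to a product of $\cP$-monoids in a topos, deduce that reduced endomorphism operads of such monoids are truncated, and then recognize the tensor product from its monoids in presheaf topoi.
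This requires a formula for the free algebra monad and, equivariantly, the smashing localizations associated with $\mathcal N_\infty$-operads in \cite{Tensor}.
None of these steps occurs here; in particular, we neither use nor reprove the result on Wirthm\"uller maps \cite[Thm.~D]{Stewart}.
About the tensor product we quote only its universal property, its arity support, and its behavior in arities zero and one.

\subsection*{The strategy}
Take $G$ trivial for the moment, and write $\cQ=\cO\otimes\cP$ and $m=k+\ell+2$.
A \emph{placement} distributes a subset $A$ of the variables $S$ among the cells of an array; a cell may receive several variables.
Let $Z$ assign to a placement the $m$-truncated space of ways to multiply out each cell by an operation of $\cQ$.
By Yoneda's lemma, it is enough to choose a point of $Z$ coherently for all placements.

The universal property of $\cQ$ lets us restrict to matrices, with $\cO$ merging rows and $\cP$ merging columns (Lemma~\ref{lem:descent}).
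A placement in a matrix is a pair of maps $\phi_1,\phi_2$ from $A$ to the rows and to the columns.
If one of these is injective, there is nothing to multiply and $Z$ is a point.
The ways of reaching an arbitrary placement from one of this kind form the join $\cO(\phi_1)\star\cP(\phi_2)$ (Lemma~\ref{lem:join}).
That join is $m$-connected, so the coherent choice exists.
The equivariant proof is the same.

\subsection*{Acknowledgements}
Theorem~\ref{thm:main} is due to Schlank and Yanovski for the trivial group and to Stewart in general, and we work in the foundations of \cite{NS,EBV,Tensor}.
Schlank and Yanovski already observe that their bound resembles the connectivity of a join, and point to the formula $(\cO\otimes\cP)(2)\simeq\cO(2)\star\cP(2)$ of Fiedorowicz and Vogt \cite[Prop.~4.8]{FV}.
The Kan extension computed in Lemma~\ref{lem:descent} follows the method of Chu and Haugseng \cite[\S6]{CH}; related limit computations appear in \cite[\S2.2]{Barkan}.
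Pairs of maps out of a common finite set are central to the work of Boavida de Brito and Weiss on configuration categories of products \cite{BW}.
A different arity-sensitive refinement of \cite{SY} is due to Liu \cite{Liu}.

\section{Preliminaries}\label{sec:prelim}
As in \cite{Stewart}, we prove everything over an \emph{atomic orbital} $\infty$-category $\cT$.
This means that the finite coproduct completion $\FF_\cT$ has pullbacks and that every map in $\cT$ with a left inverse is an equivalence.
The orbit category of $G$ is an example.
In Theorem~\ref{thm:arity}, the pair $K\subset H$ then becomes a map $U\to V$ in $\cT$, and $T$ becomes a summand of the pullback of $S$ to $U$.

Section~\ref{sub:sets} fixes notation for finite $\cT$-sets, Section~\ref{sub:operads} does so for operads, and Section~\ref{sub:tensor} states what we quote about tensor products.
We write $\cS$ for the $\infty$-category of spaces and $|\cC|$ for the classifying space of $\cC$.

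\subsection{Preliminaries on finite $\cT$-sets}\label{sub:sets}
For $V\in\cT$, the \emph{finite $V$-sets} form the ordinary category $\FF_V=(\FF_\cT)_{/V}$, with initial object $\emptyset_V$ and terminal object $*_V$.
We write $c_U\in\FF_U$ for the pullback of $c\in\FF_V$ along $U\to V$, and $\Orb(c)$ for the set of orbits of $c$.

Call a map \emph{injective} if it is the inclusion of a summand.
Injections are stable under composition and pullback, and
\begin{equation}\label{eq:cancel}
  \text{if $g\circ f$ is injective, then so is $f$.}
\end{equation}
Indeed, $f$ then sends distinct orbits to distinct orbits, and each of the resulting maps of orbits has a left inverse.

A \emph{weak indexing system} $I$ is a collection of \emph{admissible} $V$-sets, for varying $V$, which contains every $*_V$ and is closed under isomorphism, pullback, and coproducts indexed by admissible sets.
It is \emph{almost-unital} if $\emptyset_V$ is admissible whenever some $V$-set $S\neq *_V$ is.
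For such an $S$, every summand of every $S_U$ is admissible, since it is an $S_U$-indexed coproduct of empty sets and points.

\subsection{Preliminaries on $\cT$-operads}\label{sub:operads}
We follow \cite[\S2.1]{NS}.
The $\infty$-category $\uFF_*$ of finite pointed $\cT$-sets has as objects the pairs $(V,c)$ with $c\in\FF_V$.
A morphism $(V,c)\to(V',c')$ consists of a map $V'\to V$, a summand $A\subset c_{V'}$, and a map $f\colon A\to c'$ over $V'$.
It is \emph{inert} if $f$ is invertible.
It is \emph{active} if $V'\to V$ is invertible and $A=c_{V'}$; this is called fiberwise active in \cite{NS}.

A $\cT$-operad $\cO$ is a functor $\cO^\otimes\to\uFF_*$ with cocartesian lifts of inert maps, subject to Segal conditions.
These lifts are the inert maps of $\cO^\otimes$, and with the maps lying over active maps they form a factorization system.
For $S\in\FF_V$, the structure space $\cO(S)$ is the space of $S$-ary operations, summed over all choices of colors up to equivalence.
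The arity support $A\cO$ is a weak indexing system \cite{EBV}.

We say that $\cO$ \emph{has one color} if every $\cO(*_V)$ is contractible, that is, if its underlying $\cT$-$\infty$-category $\mathrm U\cO$ is terminal.
Then $\cO^\otimes$ has the same objects as $\uFF_*$, and the space of lifts of the morphism above is
\begin{equation}\label{eq:maps}
  \cO(f)\coloneqq\prod_{U\in\Orb(c')}\cO(A\times_{c'}U).
\end{equation}
An operad with at least one color over each orbit is \emph{unital} if each color has a contractible space of nullary operations.
It is \emph{almost-unital} if this holds for the colors over $V$ whenever $\cO(S)\neq\emptyset$ for some $V$-set $S\neq *_V$.
It is \emph{reduced} if it is unital and has one color.
By \eqref{eq:maps},
\begin{equation}\label{eq:inj}
  \cO(f)\simeq * \qquad\text{if $\cO$ is reduced and $f$ is injective.}
\end{equation}
We write $\EE_0$ for the reduced operad with only nullary and unary operations.

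An \emph{$\cO$-monoid} is a functor $X\colon\cO^\otimes\to\cS$ such that, for $x$ over $(V,c)$, the inert maps $x\to x_U$ to the orbits of $c$ induce an equivalence $X(x)\simeq\prod_{U\in\Orb(c)}X(x_U)$.
These span a full subcategory $\Mon_\cO\subset\Fun(\cO^\otimes,\cS)$.

\subsection{Preliminaries on tensor products}\label{sub:tensor}
The Boardman-Vogt tensor product \cite{EBV,Tensor} is symmetric monoidal, commutes with restriction from $\cT$ to $\cT_{/V}$, and is characterized by
\[
  \Alg_{\cO\otimes\cP}(\cC)\simeq\Alg_\cO\uAlg^\otimes_\cP(\cC).
\]
We use this universal property in the following form.

\begin{proposition}\label{prop:universal}
Let $\cQ=\cO\otimes\cP$ and $\cB=\cO^\otimes\times_{\cT^\op}\cP^\otimes$.
The universal bifunctor $\mu\colon\cB\to\cQ^\otimes$ covers the smash product $(V,c,d)\mapsto(V,c\times_Vd)$ and sends pairs of inert maps to inert maps.
The restriction functor $\mu^*\colon\Mon_\cQ\to\Fun(\cB,\cS)$ is fully faithful.
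\end{proposition}
\begin{proof}[References]
The first assertion is the definition of a bifunctor \cite[\S5.3]{NS}.
Algebras in a cartesian structure are monoids, and the pointwise structure on them is again cartesian \cite[Thm.~B, Cor.~1.68]{Tensor}.
So $\mu^*$ is the composite
\[
  \Mon_\cQ\simeq\Mon_\cO(\uMon_\cP)\subset
  \Fun_\cT\bigl(\cO^\otimes,\uFun_\cT(\cP^\otimes,\underline\cS)\bigr)\simeq\Fun(\cB,\cS),
\]
in which the inclusion is full.
\end{proof}

We also need some bookkeeping.

\begin{proposition}\label{prop:low}
Let $\cO$ and $\cP$ be almost-unital.
\begin{enumerate}
\item $A(\cO\otimes\cP)$ is the smallest weak indexing system containing $A\cO$ and $A\cP$.
\item The operad $\cO\otimes\EE_0$ is unital, and it is equivalent to $\cO$ if $\cO$ is unital. Hence $\cO\otimes\cP$ is unital if either factor is.
\item $\mathrm U(\cO\otimes\cP)\simeq \mathrm U\cO\times \mathrm U\cP$.
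\end{enumerate}
In particular, a tensor product of reduced operads is reduced.
\end{proposition}
\begin{proof}[References]
Parts (1) and (2) are \cite[Prop.~1.44, Cor.~2.15]{Tensor}.
Applied over each orbit, they show that $\cO\otimes\cP$ is almost-unital.
For an almost-unital $\cR$ and a cocartesian operad $\cC^\sqcup$, we have
$\uAlg_\cR^\otimes(\cC^\sqcup)\simeq\uFun_\cT(\mathrm U\cR,\cC)^\sqcup$
by \cite[Thm.~B, Prop.~1.62]{Tensor}.\footnote{These references regard $\cR$ as a unital $A\cR$-operad, which gives the equivalence on underlying $\cT$-$\infty$-categories. That suffices: the forgetful map is $\cT$-symmetric monoidal when $\cC$ has finite indexed coproducts, and every $\cC$ embeds fully in one that does.}
Applying this to $\cO\otimes\cP$, $\cP$ and $\cO$ gives
$\Fun_\cT(\mathrm U(\cO\otimes\cP),\cC)\simeq\Fun_\cT(\mathrm U\cO\times \mathrm U\cP,\cC)$
naturally in $\cC$, which is (3).
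\end{proof}

\section{Placements}\label{sec:placements}
In this section $\cT$ has a terminal object $*$, and $S\in\FF_\cT$ is fixed.
The operads $\cO$ and $\cP$ are reduced, and $\cQ$, $\cB$, $\mu$ are as in Proposition~\ref{prop:universal}.
We define placements in Section~\ref{sub:def} and prove one lemma about them in each of Sections~\ref{sub:descent} and~\ref{sub:join}.

\subsection{The $\infty$-category of placements}\label{sub:def}
Define two functors $Y\subset D\colon\uFF_*\to\cS$ by
\[
  D(V,c)=\Map_{\Span(\FF_\cT)}(S,c),\qquad
  Y(V,c)=\Map_{\uFF_*}\bigl((*,S),(V,c)\bigr).
\]
Thus $D(V,c)$ is the groupoid of spans $S\leftarrow A\to c$, and $Y(V,c)$ is the union of those components on which $A\to S_V$ is injective.
The functor $D$ is a monoid, since it turns disjoint unions into products; its subfunctor $Y$ need not be.

\begin{definition}
Let $\cX$ be $\cQ^\otimes$ or $\cB$, regarded over $\uFF_*$.
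Write $\cX_Y\subset\cX_D$ for the left fibrations over $\cX$ classified by $Y$ and $D$.
The objects of the full subcategory $\cX_Y$ are called \emph{placements}.
\end{definition}

A placement in $\cQ^\otimes_Y$ consists of $(V,c)$, a summand $A\subset S_V$, and a map $\phi\colon A\to c$.
A placement in $\cB_Y$ consists of $(V,c,d)$, a summand $A\subset S_V$, and a map $\phi=(\phi_1,\phi_2)\colon A\to c\times_Vd$.
We write $\cells x$ for the set of cells of an object $x$, which is $c$ in the first case and $c\times_Vd$ in the second.
We continue to write $\mu$ for the induced functors $\cB_Y\to\cQ^\otimes_Y$ and $\cB_D\to\cQ^\otimes_D$.

The $\infty$-category $\cB$ has a componentwise inert-active factorization system, and left fibrations inherit factorization systems from their bases.
So $\cX_Y$ and $\cX_D$ have one too.

Call an object \emph{elementary} if $c=*_V$, respectively $c=d=*_V$.
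Sections are injective by \eqref{eq:cancel}.
Hence the inert maps from $x$ to elementary objects form the category $(\cT_{/\cells x})^\op$; we write $x\to x_U$ for the one indexed by $U\to\cells x$.
Note that $\mu(x_U)\simeq(\mu x)_U$.
A space-valued functor $Z$ on $\cX_Y$ or $\cX_D$ is \emph{Segal} if the canonical map
\[
  Z(x)\longrightarrow\lim_{U\to\cells x}Z(x_U)\simeq\prod_{U\in\Orb\cells x}Z(x_U)
\]
is an equivalence for all $x$.

\subsection{Limits can be computed on matrices}\label{sub:descent}

\begin{lemma}\label{lem:descent}
If $Z\colon\cQ^\otimes_Y\to\cS$ is Segal, then $\lim_{\cQ^\otimes_Y}Z\simeq\lim_{\cB_Y}\mu^*Z$.
\end{lemma}
\begin{proof}
We express the left side as a space of monoid maps and apply Proposition~\ref{prop:universal}.
Let $\cX$ be $\cQ^\otimes$ or $\cB$, let $j\colon\cX_Y\to\cX_D$ be the inclusion, and let $W$ be a Segal functor on $\cX_Y$.
We claim that its right Kan extension is given by
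\begin{equation}\label{eq:ran}
  j_*W(x)\simeq\lim_{U\to\cells x,\ x_U\in\cX_Y}W(x_U).
\end{equation}
By definition, $j_*W(x)$ is the limit of $W(y)$ over all maps $x\to y$ with $y\in\cX_Y$.
Factor such a map as an inert map $x\to y'$ followed by an active map $y'\to y$.
Active maps change neither $V$ nor $A\to S$, so $y'\in\cX_Y$.
The inert maps $x\to y$ therefore span a coreflective subcategory $\cI$ of the indexing category, and we may take the limit over $\cI$.
The Segal condition says that $W|_\cI$ is right Kan extended from the inert maps with elementary target.
This proves \eqref{eq:ran}.

Apply \eqref{eq:ran} to $Z$ and to $\mu^*Z$.
The indexing category depends only on $\cells x$ and its element of $D$, so $\mu^*j_*Z\simeq j_*\mu^*Z$.
It splits as a disjoint union over the orbits of $\cells x$, so $j_*Z$ is Segal.

Let $X\to D$ be the map of functors on $\cQ^\otimes$ whose fibers are classified by $j_*Z$.
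Since $D$ is a monoid and $j_*Z$ is Segal, $X$ is a monoid.
Now
\begin{align*}
  \lim\nolimits_{\cQ^\otimes_Y}Z&\simeq\lim\nolimits_{\cQ^\otimes_D}j_*Z\simeq\{\text{sections of }X\to D\},\\
  \lim\nolimits_{\cB_Y}\mu^*Z&\simeq\lim\nolimits_{\cB_D}\mu^*j_*Z\simeq\{\text{sections of }\mu^*X\to\mu^*D\}.
\end{align*}
These spaces agree because $\mu^*$ is fully faithful on monoids.
\end{proof}

\subsection{Comma categories are joins}\label{sub:join}
Call a placement in $\cB_Y$ \emph{sparse} if $\phi_1$ or $\phi_2$ is injective, and let $\cE\subset\cB_Y$ be the full subcategory of sparse placements.
We write $\star$ for the join of spaces.

\begin{lemma}\label{lem:join}
For every placement $x=(V,c,d,\phi)$ in $\cB_Y$, there is an equivalence
\[
  |\cE_{/x}|\simeq\cO(\phi_1)\star\cP(\phi_2),
  \qquad\text{where }\cE_{/x}=\cE\times_{\cB_Y}(\cB_Y)_{/x}.
\]
\end{lemma}
\begin{proof}
An inert map pulls a placement back along some $V'\to V$ and then passes to summands of $c$, $d$ and $A$.
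By \eqref{eq:cancel}, it carries sparse placements to sparse placements.
Inert-active factorization thus makes the active maps $y\to x$ a reflective subcategory of $\cE_{/x}$, which has the same classifying space.

Let $\cC_\cO$ be the $\infty$-category of pairs $(\alpha,\psi)$, where $\alpha\colon(V,c')\to(V,c)$ is an active map in $\cO^\otimes$ and $\psi\colon A\to c'$ is a lift of $\phi_1$ along the underlying map of $V$-sets.
Define $\cC_\cP$ in the same way, using $d$ and $\phi_2$.
A lift of $\phi$ to $c'\times_Vd'$ is a pair of lifts of $\phi_1$ and $\phi_2$, so the active maps to $x$ in $\cB_Y$ form the product $\cC_\cO\times\cC_\cP$.
Those with sparse source form the union
\begin{equation}\label{eq:union}
  (\cC^0_\cO\times\cC_\cP)\cup(\cC_\cO\times\cC^0_\cP),
\end{equation}
where the superscript $0$ denotes the full subcategory on which $\psi$ is injective.

By \eqref{eq:cancel}, both terms of \eqref{eq:union} are closed under incoming morphisms.
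A simplex of the union therefore lies in any term that contains its last vertex.
So \eqref{eq:union} is a union of simplicial sets, and its classifying space is the homotopy pushout of
\[
  |\cC^0_\cO|\times|\cC_\cP|\longleftarrow|\cC^0_\cO|\times|\cC^0_\cP|\longrightarrow|\cC_\cO|\times|\cC^0_\cP|.
\]
The $\infty$-categories $\cC_\cO$ and $\cC_\cP$ have terminal objects $(\id_c,\phi_1)$ and $(\id_d,\phi_2)$.
The pushout is thus $|\cC^0_\cO|\star|\cC^0_\cP|$.

It remains to identify the two factors.
Since $\cO$ has one color, the full subcategory of $\cC^0_\cO$ on which $\psi$ is invertible is the space $\cO(\phi_1)$ of active maps lifting $\phi_1$.
For the same reason, its comma category over $(\alpha,\psi)\in\cC^0_\cO$ is the space $\cO(\psi)$, which is contractible by \eqref{eq:inj}.
Quillen's Theorem~A \cite[Thm.~4.1.3.1]{HTT} gives $|\cC^0_\cO|\simeq\cO(\phi_1)$.
Likewise $|\cC^0_\cP|\simeq\cP(\phi_2)$.
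\end{proof}

\section{Connectivity of tensor products}
We now prove the two theorems, and then examine the one-color hypothesis.
Throughout, $\cQ=\cO\otimes\cP$ and $m=k+\ell+2$.
In the two theorems we may take $k$ and $\ell$ finite, since the infinite cases follow by letting them grow.

\subsection{The proof of Theorem~\ref{thm:arity}}
Restrict to the orbit over which $S$ lives, so that we are in the setting of Section~\ref{sec:placements}.
The operad $\cQ$ is reduced by Proposition~\ref{prop:low}.
Let $s\in\cQ^\otimes_Y$ be the placement $\id\colon S\to S$, and set
\[
  Z=\tau_{\le m}\Map(s,-)\colon\cQ^\otimes_Y\longrightarrow\cS .
\]
The value of $Z$ on a placement $\phi$ is $\tau_{\le m}\cQ(\phi)$.
Truncation preserves finite products, so $Z$ is Segal by \eqref{eq:maps}.
We will show that $Z\simeq *$; evaluating at the placement $S\to *$ then proves the theorem.

Consider a placement $(V,c,d,\phi)$ in $\cB_Y$.
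For each orbit $U$ of $c$, the map $A\times_cU\to S_V$ is injective and factors through $S_U$, so $A\times_cU$ is a summand of $S_U$ by \eqref{eq:cancel}.
By hypothesis and \eqref{eq:maps}, $\cO(\phi_1)$ is $k$-connected.
Likewise $\cP(\phi_2)$ is $\ell$-connected, so their join is $m$-connected.

Write $i\colon\cE\to\cB_Y$ for the inclusion.
The left Kan extension $i_!(*)$ has value $|\cE_{/x}|$ at $x$, so Lemma~\ref{lem:join} gives $\tau_{\le m}i_!(*)\simeq *$.
Using Lemma~\ref{lem:descent} and the fact that $Z$ is $m$-truncated, we obtain
\[
  \lim\nolimits_{\cQ^\otimes_Y}Z
  \simeq\Map(*,\mu^*Z)
  \simeq\Map(i_!(*),\mu^*Z)
  \simeq\lim\nolimits_{\cE}\,i^*\mu^*Z .
\]
For a sparse placement, $\phi$ is injective by \eqref{eq:cancel}, so $\cQ(\phi)\simeq *$ by \eqref{eq:inj}.
Hence the last limit is contractible, and there is a natural transformation $*\to Z$.

Finally, Yoneda's lemma gives $\Map(Z,Z)\simeq Z(s)\simeq\tau_{\le m}\cQ(\id_S)\simeq *$.
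The composite $Z\to *\to Z$ is therefore homotopic to the identity, and $Z\simeq *$.
\qed

\subsection{The proof of Theorem~\ref{thm:main}}
There is nothing to prove if $k=\ell=-2$, so by symmetry assume $\ell\ge-1$.
Let $S$ be an admissible $V$-set.
If $S=*_V$, then $\cQ(S)\simeq *$ by Proposition~\ref{prop:low}(3).

Otherwise, restrict to $\cT_{/V}$.
Every summand of every $S_U$ is admissible, including $\emptyset_U$.
Thus $\cP(\emptyset_U)\neq\emptyset$ for all $U$, and the almost-unital operad $\cP$ is reduced.
If $k\ge-1$, then $\cO$ is reduced for the same reason.
If $k=-2$, there is no connectivity hypothesis on $\cO$, and we replace it by $\cO\otimes\EE_0$.
By Proposition~\ref{prop:low}, the new operad is reduced and $\cQ$ is unchanged.
In either case, Theorem~\ref{thm:arity} shows that $\cQ(S)$ is $m$-connected.

For the last assertion, take $I=A\cO=A\cP$.
This is also $A\cQ$, by Proposition~\ref{prop:low}(1).
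\qed

\subsection{Sharpness of the hypotheses}
Tensor products do not improve the connectivity of unary operations.

\begin{example}\label{ex:unary}
Let $G$ be trivial and let $\cO$ be the operad for commutative monoids with an endomorphism, so that $\cO(n)=\NN^n$.
It is unital and $(-1)$-connected.
However, $(\cO\otimes\cO)(1)\simeq\NN^2$ by Proposition~\ref{prop:low}(3), so $\cO\otimes\cO$ is not $0$-connected.
\end{example}

This is the only obstruction.
For $m<0$, the conclusion of Theorem~\ref{thm:main} holds for arbitrary colors by Proposition~\ref{prop:low}(1).
The remaining cases are as follows.

\begin{proposition}\label{prop:colors}
Let $\cO$ and $\cP$ be almost-unital operads, with any colors, which are $k$- and $\ell$-connected at an almost-unital weak indexing system $I$.
Suppose $m\ge0$.
Then $\cO\otimes\cP$ is $m$-connected at $I$ if and only if $\cO(*_V)$ and $\cP(*_V)$ are $m$-connected for all $V$.
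\end{proposition}
\begin{proof}
Each $*_V$ is admissible, and $\cQ(*_V)\simeq\cO(*_V)\times\cP(*_V)$ by Proposition~\ref{prop:low}(3).
So the condition is necessary.

Conversely, if $m=\infty$ the condition says that both operads have one color, and Theorem~\ref{thm:main} applies.
For finite $m$, let $h$ be the localization of $\cT$-operads that $m$-truncates all spaces of operations.
If $\cC$ is $h$-local, then $\uAlg^\otimes_\cP(\cC)$ is $h$-local and equivalent to $\uAlg^\otimes_{h\cP}(\cC)$ \cite[\S2.5]{EBV}.
Hence $h(\cO\otimes\cP)\simeq h(h\cO\otimes h\cP)$.
The operads $h\cO$ and $h\cP$ have one color and satisfy the other hypotheses of Theorem~\ref{thm:main}, which finishes the proof.
\end{proof}

\end{document}
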